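\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\play}{\mathsf{play}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\nec}{\mathsf{nec}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\DE}{\mathcal{DE}(\NN)}
\newcommand{\SN}{\mathcal{S}^{\mathcal N}(\NN\parallel\MM)}
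\newcommand{\ST}{\mathcal{S}^{\mathcal T}(\GG\parallel\MM)}
\newcommand{\typed}{\vdash\NN\parallel\MM:\GG\parallel\MM}
\newcommand{\proj}{{\upharpoonright}}
\newcommand{\und}{{\Rsh}}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\wdual}{\mathrel{\bowtie^{\mathrm w}}}
\newcommand{\filt}{\mathbin{\lceil_\omega}}
\newcommand{\down}[2]{{\downarrow_{#1}}#2}

\title{A Direct Proof of the Equivalence of Two Event Structure\\
Semantics for Asynchronous Multiparty Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castellani, Dezani-Ciancaglini and Giannini associate a Flow Event
Structure with an asynchronous multiparty session and a Prime Event
Structure with its type. Their main theorem states that the two have
isomorphic domains of configurations. We give a short, self-contained
proof that uses no transition system: the configurations of the session
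are message sequence charts, and the events of the type are those charts
that have a greatest element. As printed, the theorem fails for some
non-empty initial queues, because the queue is misplaced in one clause of
the flow relation. With that clause amended, we prove it for all typed
sessions. With the printed clause, we prove it in every case in which it
is true, including all sessions that start with an empty queue.
\end{abstract}

\section{Introduction}

In a multiparty session, several participants exchange messages following
a protocol given by a global type~\cite{HYC16}. When communication is
asynchronous, messages wait in a queue until they are read. Castellani,
Dezani-Ciancaglini and Giannini~\cite{CDG24} model such a session as a
network $\NN\parallel\MM$ of processes with a queue $\MM$, and type it by a
pair $\GG\parallel\MM$, where the global type $\GG$ lists outputs and
inputs separately. They interpret the network as a \emph{Flow Event
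Structure} (FES), whose events are local histories, and the type as a
\emph{Prime Event Structure} (PES), whose events are global histories.
Their main theorem says that, for a typed network, the two domains of
configurations are isomorphic.

The proof in~\cite{CDG24}, the only one we know, is operational. It passes
from configurations to proving sequences, then to transition sequences of
the network, then to those of the type by Subject Reduction and Session
Fidelity, and finally back to configurations. Each transition changes both
event structures, so four operators are needed to carry events forwards and
backwards. Besides the theory of the type system, this takes nineteen
lemmas and four intermediate theorems.

Here the network, the type and the queue stay fixed. We describe both
semantics by \emph{charts}, which are sets of local histories in which
every input reads a message that was sent or was initially in the queue.
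Three facts are proved:
\begin{enumerate}[(a)]
\item the configurations of the FES are the charts allowed by the processes;
\item the events of the PES are the charts that have a greatest element and
are included in the chart of a path of $\GG$;
\item a chart is allowed by the processes exactly when it is included in
the chart of a path of $\GG$.
\end{enumerate}
The isomorphism then sends a set of type events to its union. Only (c)
relates the network to the type, and it takes one descent in the tree
of~$\GG$.

The statement itself needs a correction. Consider the network
\[
\pp[\![\,\qq!\ell;\qq?\ell'\,]\!]\parallel\qq[\![\,\pp?\ell\,]\!]
\parallel\langle\qq,\ell',\pp\rangle ,
\]
which the introductory example of~\cite{CDG24} reaches in one step.
Participant $\pp$ sends $\ell$ while $\ell'$ is still unread, and $\qq$ can
then read $\ell$. The printed flow relation does not link this output to
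this input. As a result the FES has three configurations, whereas the PES
has five (Example~\ref{ex:counter}). Moving the queue from one condition of
the flow relation to the other repairs this, and changes nothing when the
queue is empty.

We thus make two contributions, both contained in Theorem~\ref{thm:main}.
\begin{enumerate}[1)]
\item We prove the isomorphism for the amended flow relation, for all typed
networks and all queues. We take the definitions from~\cite{CDG24}, but use
none of its results and no theorem about event structures.
\item By the same argument, we determine exactly which typed networks
satisfy the isomorphism for the printed flow relation.
\end{enumerate}

Sections~\ref{sec:types} and~\ref{sec:es} recall the definitions and give
the counterexample. The proof occupies Section~\ref{sec:charts}, which
introduces charts, and Section~\ref{sec:equiv}, which establishes (a), (b),
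(c) and the theorem. Section~\ref{sec:related} discusses earlier work.

\section{Networks and asynchronous types}\label{sec:types}

We use $\pp,\qq,\rr$ for participants and $\ell$ for labels. An
\emph{action} $\pi$ is an output $\qq!\ell$ or an input $\pp?\ell$. A
\emph{communication} $\beta$ on the \emph{channel} $\pp\qq$ is an output
$\pp\qq!\ell$, whose \emph{player} is $\pp$, or an input $\pp\qq?\ell$,
whose player is $\qq$. As in~\cite{CDG24}, no participant communicates with
itself. A \emph{trace} $\tau$ is a finite sequence of communications, with
$i$-th element $\tau[i]$ and prefixes $\tau[1..i]$. The action sequence
$\tau@\rr$ is obtained by keeping the communications with player $\rr$ and
writing $\qq!\ell$ for $\rr\qq!\ell$ and $\pp?\ell$ for $\pp\rr?\ell$.

\begin{definition}[Processes, global types, networks]
\emph{Processes} and \emph{global types} are the regular, possibly
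infinite, trees generated by
\[
\textstyle
P::=\bigoplus_{i\in I}\qq!\ell_i;P_i\ \mid\ \sum_{i\in I}\pp?\ell_i;P_i\ \mid\ \nil
\qquad\quad
\GG::=\boxplus_{i\in I}\,\pp\qq!\ell_i;\GG_i\ \mid\ \pp\qq?\ell;\GG\ \mid\ \End
\]
with $I$ finite and non-empty and the $\ell_i$ distinct. A \emph{queue}
$\MM$ is a finite sequence of messages $\langle\pp,\ell,\qq\rangle$, taken
up to exchanging adjacent messages on different channels. A \emph{network}
$\NN\parallel\MM$ consists of a queue and finitely many components
$\rr[\![P_\rr]\!]$ with distinct participants. We put $P_\rr=\nil$ for all
other participants.
\end{definition}

A \emph{path} of a process or global type is the finite, possibly empty,
sequence of actions or communications read from the root to a node. We
write $\GG_\sigma$ for the subtree reached by the path $\sigma$, and
$\play(\GG)$ for the set of players of communications in $\GG$.

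\begin{definition}[Projection]
The partial \emph{projection} $\GG\proj\rr$ is defined coinductively. It is
$\nil$ if $\rr\notin\play(\GG)$. Otherwise
\begin{align*}
(\pp\qq?\ell;\GG')\proj\rr&=
\begin{cases}
\pp?\ell;(\GG'\proj\rr)&\text{if }\rr=\qq,\\
\GG'\proj\rr&\text{if }\rr\ne\qq,
\end{cases}\\
(\boxplus_{i\in I}\,\pp\qq!\ell_i;\GG_i)\proj\rr&=
\begin{cases}
\bigoplus_{i\in I}\qq!\ell_i;(\GG_i\proj\rr)&\text{if }\rr=\pp,\\
\GG_1\proj\rr&\text{if }\rr=\qq,\ I=\{1\},\\
\vec\pi;\sum_{i\in I}\pp?\ell_i;Q_i&\text{if }\rr=\qq,\ |I|>1,\
  \GG_i\proj\rr=\vec\pi;\pp?\ell_i;Q_i,\\
\GG_1\proj\rr&\text{if }\rr\in\play(\GG_1)\setminus\{\pp,\qq\},\
  \GG_i\proj\rr=\GG_1\proj\rr,
\end{cases}
\end{align*}
where the conditions are required for all $i\in I$, and $\vec\pi$ is a
finite sequence of actions independent of $i$.
\end{definition}

\begin{definition}[Well-formed asynchronous types]
Let $\dep(\GG,\rr)$ be the supremum of the positions at which $\rr$ plays
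for the first time in a path of $\GG$, or $0$ if $\rr\notin\play(\GG)$. The
type $\GG$ is \emph{bounded} if all the $\dep(\GG_\sigma,\rr)$ are finite.
\emph{Balancing} is the largest predicate such that each balanced
$\GG\parallel\MM$ satisfies one of the following:
\begin{itemize}
\item $\GG=\End$ and $\MM$ is empty;
\item $\GG=\pp\qq?\ell;\GG'$ and $\MM=\langle\pp,\ell,\qq\rangle\cdot\MM'$,
with $\GG'\parallel\MM'$ balanced;
\item $\GG=\boxplus_{i\in I}\,\pp\qq!\ell_i;\GG_i$, each
$\GG_i\parallel\MM\cdot\langle\pp,\ell_i,\qq\rangle$ is balanced, and $\MM$
is empty if $\GG$ is a proper subtree of itself.
\end{itemize}
The \emph{asynchronous type} $\GG\parallel\MM$ is \emph{well formed} if it
is balanced, $\GG$ is bounded and all projections of $\GG$ are defined.
\end{definition}

\begin{definition}[Typing]
The relation $\le$ on processes is given coinductively by $\nil\le\nil$
and, whenever $P_i\le Q_i$ for all $i\in I$,
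\[
\textstyle
\bigoplus_{i\in I}\qq!\ell_i;P_i\le\bigoplus_{i\in I}\qq!\ell_i;Q_i
\qquad\qquad
\sum_{i\in I\cup J}\pp?\ell_i;P_i\le\sum_{i\in I}\pp?\ell_i;Q_i .
\]
We write $\typed$ if $\GG\parallel\MM$ is well formed and
$P_\rr\le\GG\proj\rr$ for all $\rr$.
\end{definition}

From now on the queue $\MM$ is fixed. We denote by $\omega$ the trace
obtained by writing $\pp\qq!\ell$ for each message
$\langle\pp,\ell,\qq\rangle$ of $\MM$, and by $\omega_{\pp\qq}$ the
sequence of its labels on the channel $\pp\qq$.

\section{Event structure semantics}\label{sec:es}

A PES~\cite{NPW81} is a set of events with a partial order $\le$
(\emph{causality}) and an irreflexive symmetric relation $\cf$
(\emph{conflict}) inherited along $\le$. Its \emph{configurations} are its
finite, conflict-free, downward-closed subsets. A FES~\cite{BC88} is a set
of events with an irreflexive relation $\prec$ (\emph{flow}) and a
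symmetric conflict relation. Its configurations are the finite
conflict-free sets $X$ that contain no cycle of $\prec$ and satisfy
\begin{equation}\label{eq:upto}
e'\prec e\in X\text{ and }e'\notin X\quad\Longrightarrow\quad
e'\cf e''\prec e\text{ for some }e''\in X .
\end{equation}
In both cases, the \emph{domain} $\DD(S)$ is the set of configurations of
$S$ ordered by inclusion.

\subsection{Networks}

An \emph{n-event} $\rho=\rr::\eta$ is a participant with a non-empty
sequence of actions. It stands for the last of these actions, and so has a
communication with player $\rr$ and is an input or an output. We call
$\rr::\eta$ a \emph{local predecessor} of $\rr::\eta'$ if $\eta$ is a
proper prefix of $\eta'$. Two n-events are in \emph{conflict} if they have
the same participant and neither sequence is a prefix of the other.

For a sequence of actions $\zeta$, let $\zeta\und\qq$ be the sequence of
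\emph{undirected actions} $!\ell$, $?\ell$ obtained by keeping the actions
$\qq!\ell$, $\qq?\ell$ and erasing $\qq$. The dual $\overline\vartheta$ of
such a sequence exchanges $!$ and $?$. Let $\precapprox$ be the least
partial order with
\[
\vartheta\cdot{!\ell}\cdot{?\ell'}\cdot\vartheta'\ \precapprox\
\vartheta\cdot{?\ell'}\cdot{!\ell}\cdot\vartheta' .
\]
\emph{Weak duality} $\vartheta_1\wdual\vartheta_2$ means that
$\vartheta_1\precapprox\vartheta$ and
$\vartheta_2\precapprox\overline\vartheta$ for some $\vartheta$.

\begin{definition}[Flow]\label{def:flow}
Given $\rho=\pp::\zeta\cdot\qq!\ell$ and $\rho'=\qq::\zeta'\cdot\pp?\ell$,
put
\[
u=(\omega@\pp\cdot\zeta)\und\qq,\qquad m=(\omega@\qq)\und\pp,\qquad
v=\zeta'\und\pp .
\]
In~\cite[Section~6]{CDG24} there is a \emph{cross-flow} from $\rho$ to
$\rho'$ if, for some $\vartheta$ and some sequence $\chi$ of undirected
outputs,
\begin{equation}\tag{P}\label{eq:P}
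u\wdual m\cdot\vartheta\qquad\text{and}\qquad
v\cdot{?\ell}\precapprox\vartheta\cdot{?\ell}\cdot\chi .
\end{equation}
We call this the \emph{printed} clause. The \emph{amended} clause moves $m$
to the second condition:
\begin{equation}\tag{A}\label{eq:A}
u\wdual\vartheta\qquad\text{and}\qquad
m\cdot v\cdot{?\ell}\precapprox\vartheta\cdot{?\ell}\cdot\chi .
\end{equation}
With either clause, the \emph{flow} $\prec$ is the union of the local
predecessor relation and cross-flow.
\end{definition}

The two clauses are identical when the queue is empty. Statements that
mention neither of them hold for both.

\begin{definition}[Event structure of a network]
An input $\qq::\zeta'\cdot\pp?\ell$ is \emph{queue-justified} if some
representative of $\omega$ has a prefix $\omega'\cdot\pp\qq!\ell$ such that
there is a cross-flow, computed for the empty queue, from
$\pp::\omega'@\pp\cdot\qq!\ell$ to that input.

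Let $\DE$ be the set of n-events $\rr::\eta$ with $\eta$ a path of $P_\rr$.
Its \emph{narrowing} is the largest $E\subseteq\DE$ that is closed under
local predecessors and in which each input is queue-justified or receives a
cross-flow from an event of $E$. The FES $\SN$ is this set $E$ with the
restrictions of $\prec$ and $\cf$.
\end{definition}

\subsection{Asynchronous types}

In a trace, the $k$-th input on a channel \emph{matches} the $k$-th output
on that channel if it comes later and has the same label. A trace is
\emph{well formed} if each of its inputs matches an output, and $\tau$ is
\emph{$\omega$-well formed} if $\omega\cdot\tau$ is well formed.

If $\GG\parallel\MM$ is balanced, all paths of $\GG$ are $\omega$-well
formed. Indeed, by induction on the path $\sigma$, the subtree $\GG_\sigma$
is balanced with the queue of unmatched outputs of $\omega\cdot\sigma$, and
so an input at its root carries the label of the oldest such output on its
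channel.

\begin{definition}[Swapping, pointedness, filtering]
A \emph{swap} in an $\omega$-well-formed trace $\tau$ exchanges two
adjacent communications with different players, provided the second does
not match the first in $\omega\cdot\tau$. Swaps generate the equivalence
$\approx_\omega$, whose classes we write $[\tau]$.

A trace $\tau$ is \emph{$\tau'$-pointed} if $\tau'\cdot\tau$ is well formed
and each communication of $\tau$ but the last is followed, somewhere in
$\tau$, by a communication that has the same player or matches it in
$\tau'\cdot\tau$. \emph{Filtering} is defined by
\[
\epsilon\filt\tau'=\tau',\qquad
(\tau\cdot\beta)\filt\tau'=
\begin{cases}
\tau\filt(\beta\cdot\tau')&\text{if $\beta\cdot\tau'$ is
$(\omega\cdot\tau)$-pointed},\\
\tau\filt\tau'&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{definition}[Event structure of an asynchronous type]
Let $\GG\parallel\MM$ be well formed. The events of the PES $\ST$, called
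\emph{t-events}, are the classes $\ev(\sigma)=[\sigma\filt\epsilon]$, for
$\sigma$ a non-empty path of $\GG$. We have $[\tau]\le[\tau']$ if
$\tau'\approx_\omega\tau\cdot\tau_1$ for some $\tau_1$. We have
$[\tau]\cf[\tau']$ if, for some $\rr$, neither of $\tau@\rr$ and
$\tau'@\rr$ is a prefix of the other.
\end{definition}

In~\cite{CDG24} a t-event also records $\omega$. We omit this component,
since it is the same for all the events of $\ST$.

\begin{example}[Failure of the printed statement]\label{ex:counter}
Take
\[
\NN=\pp[\![\,\qq!\ell;\qq?\ell'\,]\!]\parallel\qq[\![\,\pp?\ell\,]\!],\qquad
\MM=\langle\qq,\ell',\pp\rangle,\qquad
\GG=\pp\qq!\ell;\pp\qq?\ell;\qq\pp?\ell';\End .
\]
The type is finite and balanced, and its projections are the two processes,
so $\typed$. There are three t-events: $[\pp\qq!\ell]$ and, above it, the
concurrent events $[\pp\qq!\ell\cdot\pp\qq?\ell]$ and
$[\pp\qq!\ell\cdot\qq\pp?\ell']$. The PES thus has five configurations.

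In the network, $\qq::\pp?\ell$ is not queue-justified, and the only output
is $\pp::\qq!\ell$. For this pair $u=\epsilon$ and $m={!\ell'}$. Weakly
dual sequences have the same length, so \eqref{eq:P} fails and narrowing
removes $\qq::\pp?\ell$. The two events of $\pp$ remain, and give three
configurations. Clause \eqref{eq:A}, on the other hand, holds with
$\vartheta=\epsilon$ and $\chi={!\ell'}$.
\end{example}

\section{Charts}\label{sec:charts}

We replace weak duality by a plain comparison of the labels sent and read
on one channel.

\begin{definition}[Words and partners]
The \emph{word} of an input $\qq::\eta$ on the channel $\pp\qq$ is the
sequence of labels that $\eta$ reads from $\pp$. The word of an output
$\pp::\eta$ on $\pp\qq$ is $\omega_{\pp\qq}$ followed by the labels that
$\eta$ sends to $\qq$. An input on $\pp\qq$ is \emph{queued} if its word is
a prefix of $\omega_{\pp\qq}$. A \emph{partner} of an input is an output
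with the same channel and the same word. We write $\rho\to\rho'$ if $\rho$
is a local predecessor or a partner of $\rho'$.
\end{definition}

The word of an output on $\pp\qq$ is longer than $\omega_{\pp\qq}$, and
longer than the words of its local predecessors on $\pp\qq$. Hence:
\begin{equation}\label{eq:U}
\text{a queued input has no partner, and distinct partners of an input are
in conflict.}
\end{equation}

\begin{definition}[Chart]
A \emph{chart} is a finite conflict-free set $X$ of n-events such that
\begin{enumerate}[(i)]
\item $X$ is closed under local predecessors;
\item each input in $X$ is queued or has a partner in $X$;
\item $X$ contains no cycle of $\to$.
\end{enumerate}
We order $X$ by the reflexive and transitive closure of the restriction of
$\to$ to $X$. The chart is \emph{prime} if it has a greatest element. A
\emph{linearisation} of $X$ is an enumeration of $X$ that respects its
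order.
\end{definition}

A downward-closed subset of a chart is a chart, with the induced order. In
particular, the set $\down X\rho$ of elements of $X$ below or equal to
$\rho$ is a prime chart.

\begin{lemma}[Closure]\label{lem:closure}
Let $X$ be a chart.
\begin{enumerate}[(1)]
\item If $\rho'\to\rho\in X$ and $\rho'\notin X$, then
$\rho'\cf\rho''\to\rho$ for some $\rho''\in X$.
\item $X$ is downward-closed in every chart that includes it.
\item A conflict-free union of finitely many charts is a chart.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\rho'$ is a partner of $\rho$ by (i). By \eqref{eq:U} and (ii),
$\rho$ has a partner $\rho''\in X$, and $\rho'\cf\rho''$. It follows that,
within a conflict-free superset of $X$, no arrow enters $X$ from outside.
This gives (2). It also shows that a cycle in a conflict-free union of
charts would lie in one of them. Conditions (i) and (ii) are preserved by
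unions, so (3) holds.
\end{proof}

We shall use twice the principle behind bubble sort.

\begin{fact}\label{fact:sort}
One enumeration of a finite set can be turned into another by exchanges of
adjacent elements, each of which takes a pair from its order in the first
enumeration to its order in the second.
\end{fact}

\begin{proof}
Move the first element of the second enumeration to the front, and repeat
with the others.
\end{proof}

As in~\cite{CDG24}, a trace $\tau$ of length $n$ gives a sequence of
n-events $\nec(\tau)=\rho_1,\dots,\rho_n$, where
$\rho_i=\rr::\tau[1..i]@\rr$ and $\rr$ is the player of $\tau[i]$. Let
$\ch(\tau)=\{\rho_1,\dots,\rho_n\}$. The events of $\ch(\tau)$ at $\rr$ are
given by the non-empty prefixes of $\tau@\rr$.

\begin{lemma}[Linearisations]\label{lem:lin}\
\begin{enumerate}[(1)]
\item The map $\nec$ is a bijection from $\omega$-well-formed traces to
linearisations of charts. For such a trace $\tau$ and $i<j$, we have
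$\rho_i\to\rho_j$ iff $\tau[j]$ has the same player as $\tau[i]$ or matches
it in $\omega\cdot\tau$.
\item For $\omega$-well-formed traces, $\tau\approx_\omega\tau'$ iff
$\ch(\tau)=\ch(\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\nec$ is a bijection from all traces to those enumerations of
finite conflict-free sets in which each event is preceded by all its local
predecessors. Its inverse replaces each event by its communication. If
$\tau[i]$ is the $k$-th output (input) of its channel in $\omega\cdot\tau$,
then the word of $\rho_i$ lists the labels of the first $k$ outputs
(inputs) of that channel. So $\omega\cdot\tau$ is well formed iff each
input $\rho_j$ is queued or has a partner $\rho_i$ with $i<j$, and in that
case partners correspond to matching pairs within $\tau$. By \eqref{eq:U},
this condition says exactly that $\nec(\tau)$ is a linearisation of a
chart.

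(2) By (1), swaps correspond to exchanges of adjacent events not related by
$\to$, and these yield linearisations of the same chart. Conversely, two
linearisations of a chart agree on all pairs related by $\to$, so
Fact~\ref{fact:sort} connects them by such exchanges.
\end{proof}

\section{Equivalence of the two event structure semantics}\label{sec:equiv}

\subsection{Configurations of networks as charts}

We first compare $\prec$ with $\to$. An output $\pp::\zeta\cdot\qq!\ell$ is
called \emph{early} if $\zeta$ has fewer than $|\omega_{\qq\pp}|$ inputs
from $\qq$. This means that $\pp$ writes to $\qq$ before it has read all
the messages from $\qq$ in the initial queue.

\begin{lemma}[Flow]\label{lem:flow}\
\begin{enumerate}[(1)]
\item If $\rho\prec\rho'$, then $\rho\to\rho'$.
\item An input is queue-justified iff it is queued.
\item Let a chart contain an input $\rho'$ and its partner $\rho$. With
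\eqref{eq:A} we have $\rho\prec\rho'$. With \eqref{eq:P} we have
$\rho\prec\rho'$ iff $\rho$ is not early.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{def:flow}.

(1) The order $\precapprox$ preserves the subsequence of inputs and the
subsequence of outputs, and $m$ and $\chi$ contain no input. So, under
either clause, the outputs of $u$, the inputs of $\vartheta$ and the inputs
of $v$ carry the same sequence of labels. The two ends of a cross-flow
therefore have the same word.

(2) By the same argument, a queue-justified input has the word
$\omega'_{\pp\qq}\cdot\ell$, which is a prefix of $\omega_{\pp\qq}$.
Conversely, given a queued input with a word of length $k$, let $\omega'$
be the part of $\omega$ before the $k$-th output on $\pp\qq$. The required
cross-flow is obtained by taking for $\vartheta$ the inputs of $v$ and for
$\chi$ its outputs.

(3) By Lemma~\ref{lem:lin}, the chart is $\ch(\tau)$ with $\omega\cdot\tau$
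well formed. The sequences $u\cdot{!\ell}$ and $m\cdot v\cdot{?\ell}$ list,
in the order of $\omega\cdot\tau$, the actions of $\pp$ and of $\qq$
towards each other, up to $\rho$ and $\rho'$. Identify each of their
letters with the occurrence of a message that it sends or reads. Both
sequences contain the same messages from $\pp$ to $\qq$. Since messages are
sent before they are read, for any such message $b$ and any message $a$
from $\qq$ to $\pp$:
\begin{equation}\label{eq:cross}
\text{if $\pp$ reads $a$ before sending $b$, then $\qq$ sends $a$ before
reading $b$.}
\end{equation}
Taking for $b$ the message sent by $\rho$, we see that the outputs of
$\overline u$ form an initial segment of the outputs of $m\cdot v$. Let
$\chi$ list the remaining ones. Then $m\cdot v\cdot{?\ell}$ and
$\overline u\cdot{?\ell}\cdot\chi$ enumerate the same messages, in the same
order on each channel. By \eqref{eq:cross}, an output that precedes an
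input in the second enumeration also precedes it in the first. So each
exchange given by Fact~\ref{fact:sort} moves an output to the right of an
input, and
\[
m\cdot v\cdot{?\ell}\ \precapprox\ \overline u\cdot{?\ell}\cdot\chi .
\]
This is \eqref{eq:A} with $\vartheta=\overline u$.

If $\rho$ is not early, the messages of $m$ are the first $|m|$ outputs of
$\overline u$. Let $\vartheta$ be $\overline u$ without them. Then
$m\cdot\vartheta\precapprox\overline u$, so $u\wdual m\cdot\vartheta$.
Deleting these messages from both enumerations, the same exchange argument
gives $v\cdot{?\ell}\precapprox\vartheta\cdot{?\ell}\cdot\chi$. Thus
\eqref{eq:P} holds. Conversely, $u\wdual m\cdot\vartheta$ forces $u$ to
have at least $|m|$ inputs, so that $\rho$ is not early.
\end{proof}

\begin{proposition}[Configurations are charts]\label{prop:net}
The configurations of $\SN$ are the charts $X\subseteq\DE$ on which $\prec$
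and $\to$ coincide. With \eqref{eq:A}, these are all the charts included in
$\DE$.
\end{proposition}

\begin{proof}
Let $X$ be such a chart. By (i), (ii) and Lemma~\ref{lem:flow}(2), it has
the two properties that define the narrowing, and so is included in it. It
is finite, conflict-free and acyclic, and it satisfies \eqref{eq:upto} by
Lemmas~\ref{lem:flow}(1) and~\ref{lem:closure}(1).

Conversely, let $X$ be a configuration and $\rho\in X$. A local predecessor
$\rho'$ of $\rho$ belongs to the narrowing. Any event in conflict with
$\rho'$ is in conflict with $\rho$, so \eqref{eq:upto} gives $\rho'\in X$.
This proves (i). If $\rho$ is an input that is not queued, it receives a
cross-flow from some $\rho'$ in the narrowing. By \eqref{eq:upto} we may
take $\rho'\in X$, because conflicting events have the same participant. By
Lemma~\ref{lem:flow}(1), $\rho'$ is a partner of $\rho$, which proves (ii).
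By \eqref{eq:U}, $X$ contains no other partner of $\rho$, and queued inputs
have none. Hence $\to$ and $\prec$ coincide on $X$, and (iii) follows.

The last assertion follows from Lemma~\ref{lem:flow}(1) and (3).
\end{proof}

\subsection{Events of asynchronous types as prime charts}

\begin{proposition}[Type events are prime charts]\label{prop:type}
The map $[\tau]\mapsto\ch(\tau)$ is a bijection from the events of $\ST$ to
the prime charts included in $\ch(\sigma)$ for some path $\sigma$ of $\GG$.
Under this map, causality is inclusion, and two events are in conflict iff
their union is not conflict-free.
\end{proposition}

\begin{proof}
Let $\sigma$ be a non-empty path, $\nec(\sigma)=\rho_1,\dots,\rho_n$ and
$D=\down{\ch(\sigma)}{\rho_n}$. We show, by descending induction on $i$,
that filtering keeps $\sigma[i]$ iff $\rho_i\in D$. Let $\tau'$ be the part
kept after position $i$. The set $\{\rho_1,\dots,\rho_i\}\cup D$ is
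downward-closed in $\ch(\sigma)$, hence a chart, and by induction
$\sigma[1..i]\cdot\tau'$ lists its communications by increasing index. By
Lemma~\ref{lem:lin}(1) this trace is $\omega$-well formed, and the
pointedness test at position $i$ asks that every event of
$\{\rho_i\}\cup\{\rho_j\in D\mid j>i\}$ other than $\rho_n$ have an arrow
to another event of this set. Now arrows increase indices, and an event of
$\ch(\sigma)$ other than $\rho_n$ has an arrow into $D$ iff it belongs to
$D$. So the test succeeds iff $\rho_i\in D$. Therefore
\[
\ch(\sigma\filt\epsilon)=\down{\ch(\sigma)}{\rho_n}.
\]

The map thus takes its values in the stated set, and it is well defined and
injective by Lemma~\ref{lem:lin}(2). A prime chart included in
$\ch(\sigma)$, with greatest element $\rho_i$, equals
$\down{\ch(\sigma)}{\rho_i}$ by Lemma~\ref{lem:closure}(2). It is then the
image of $\ev(\sigma[1..i])$, so the map is onto.

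If $\tau'\approx_\omega\tau\cdot\tau_1$, then
$\ch(\tau)\subseteq\ch(\tau')$. Conversely, this inclusion makes
$\ch(\tau)$ downward-closed in $\ch(\tau')$. So $\nec(\tau)$ extends to a
linearisation of $\ch(\tau')$, and Lemma~\ref{lem:lin} gives
$\tau'\approx_\omega\tau\cdot\tau_1$ for some $\tau_1$. The assertion about
conflict holds because $\tau@\rr$ and $\tau'@\rr$ are incomparable for the
prefix order iff they have incomparable prefixes.
\end{proof}

\subsection{Charts of typed networks}

In this subsection we assume $\typed$.

\begin{lemma}[Paths]\label{lem:paths}
For each path $\sigma$ of $\GG$ and each $\rr$, the sequence $\sigma@\rr$
is a path of $P_\rr$, and the subprocess $P_{\rr,\sigma}$ that it reaches
satisfies $P_{\rr,\sigma}\le\GG_\sigma\proj\rr$.
\end{lemma}

\begin{proof}
For the empty path this is the typing hypothesis. Assume it for $\sigma$,
and consider a path $\sigma\cdot\beta$. If $\rr$ is the player of $\beta$,
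then $\GG_\sigma\proj\rr$ has a branch $\beta@\rr$ leading to
$\GG_{\sigma\cdot\beta}\proj\rr$, and the definition of $\le$ gives the
result. Otherwise the subprocess does not change. The projection does not
change either, unless it passes from $\vec\pi;\sum_{i\in I}\pp?\ell_i;Q_i$
to $\vec\pi;\pp?\ell_k;Q_k$ with $k\in I$. By induction on $\vec\pi$, a
process below the former is below the latter.
\end{proof}

\begin{proposition}[Covering]\label{prop:cover}
A chart $X$ is included in $\DE$ iff it is included in $\ch(\sigma)$ for
some path $\sigma$ of $\GG$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:paths} gives $\ch(\sigma)\subseteq\DE$, and hence one
implication. For the other, let $X\subseteq\DE$. Call a path $\sigma$
\emph{compatible} if $X\cup\ch(\sigma)$ is conflict-free. The empty path is
compatible. Say that $\rr$ is \emph{pending} at a compatible $\sigma$ if
$X$ contains an event $\rho=\rr::\sigma@\rr\cdot\pi$. In that case $\pi$ is
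an initial action of $P_{\rr,\sigma}$. If $\rr$ is not pending, then by (i)
all the events of $X$ at $\rr$ are in $\ch(\sigma)$. So we look for a
compatible path at which nobody is pending.

We claim that \emph{a compatible $\sigma$ with $\GG_\sigma\ne\End$ has a
compatible extension $\sigma\cdot\beta$.} Let $\rr$ be the player at the
root of $\GG_\sigma$. If $\rr$ is not pending, any branch will do.
Otherwise, with $\rho$ and $\pi$ as above, it suffices to find a branch
$\beta$ with $\beta@\rr=\pi$, since the event it adds is then $\rho$. We
use $P_{\rr,\sigma}\le\GG_\sigma\proj\rr$.
\begin{itemize}
\item If the root is an output choice, these two processes have the same
initial actions, so the branch exists.
\item If the root is an input $\beta=\pp\rr?\ell$, then $\pi=\pp?\ell'$ for
some $\ell'$. The inputs $\rho\in X$ and
$\rr::\sigma@\rr\cdot\pp?\ell\in\ch(\sigma\cdot\beta)$ have words of the
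same length, and each is queued or has a partner in $X\cup\ch(\sigma)$. As
this set is conflict-free, $\omega_{\pp\rr}$ and the words of its outputs
on $\pp\rr$ are all prefixes of a single word. So the two inputs have the
same word, and $\ell'=\ell$.
\end{itemize}

Now choose a compatible $\sigma$ that maximises $|X\cap\ch(\sigma)|$, and
suppose that some $\rr$ is pending, with event $\rho$. Using the claim,
extend $\sigma$ to a compatible $\sigma'$ by $\dep(\GG_\sigma,\rr)$
communications, stopping earlier only if $\End$ is reached. None of them is
played by $\rr$: by compatibility the first such communication would add
$\rho$, against maximality. By the definition of depth,
$\rr\notin\play(\GG_{\sigma'})$. Hence
$P_{\rr,\sigma}=P_{\rr,\sigma'}\le\nil$, which is impossible since
$P_{\rr,\sigma}$ has an initial action.
\end{proof}

\subsection{Isomorphism}

\begin{theorem}[Isomorphism]\label{thm:main}
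Let $\typed$.
\begin{enumerate}[(1)]
\item With the amended clause, $\DD(\SN)\simeq\DD(\ST)$.
\item With the printed clause, $\DD(\SN)\simeq\DD(\ST)$ holds iff no path
of $\GG$ contains an early output together with the input that matches it.
In particular, it holds when $\MM$ is empty.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\KK$ be the set of charts included in $\DE$. By
Propositions~\ref{prop:type} and~\ref{prop:cover}, we may identify the
t-events with the prime charts in $\KK$. A configuration of $\ST$ is then a
finite set $Y$ of such charts that is closed under prime subcharts and has
a conflict-free union. Consider the monotone maps
\[
\Phi(X)=\{D\subseteq X\mid D\text{ is a prime chart}\},\qquad\qquad
\Psi(Y)=\textstyle\bigcup Y .
\]
The first sends $\KK$ to configurations of $\ST$, and the second sends
these to $\KK$ by Lemma~\ref{lem:closure}(3). We have $\Psi(\Phi(X))=X$,
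since each $\rho\in X$ lies in $\down X\rho$. Clearly
$Y\subseteq\Phi(\Psi(Y))$. If $D\subseteq\Psi(Y)$ is a prime chart, its
greatest element lies in some $D'\in Y$. As $D'$ is downward-closed in
$\Psi(Y)$, we get $D\subseteq D'$ and so $D\in Y$. Therefore
$(\KK,\subseteq)\simeq\DD(\ST)$.

With \eqref{eq:A}, the set of configurations of $\SN$ is $\KK$ by
Proposition~\ref{prop:net}. This proves (1).

With \eqref{eq:P}, Proposition~\ref{prop:net} and Lemma~\ref{lem:flow} show
that the configurations are the members of $\KK$ in which no input has an
early partner. By Proposition~\ref{prop:cover}, they exhaust $\KK$ exactly
when the condition in (2) holds, and we then conclude as before. If the
condition fails, they form a proper subset of $\KK$. Since choices are
finite, $\KK$ has finitely many members of each size, so for some size
\eqref{eq:P} gives fewer configurations than \eqref{eq:A}. But isomorphisms
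between domains of FESs preserve size: deleting a flow-maximal event from a
configuration leaves a configuration, so the size of a configuration is the
length of a longest chain below it. Hence the domain given by \eqref{eq:P}
is not isomorphic to $(\KK,\subseteq)$, nor to $\DD(\ST)$.
\end{proof}

\section{Related work and conclusions}\label{sec:related}

The calculus, the types, the two semantics, the map $\nec$ and the
statement of the isomorphism are due to Castellani, Dezani-Ciancaglini and
Giannini~\cite{CDG24}, who treat the synchronous case in~\cite{CDG23}. At
the start of Section~8 of~\cite{CDG24} they mention the possibility of
recovering the PES of the type from the prime configurations of the
network. They set it aside, expecting it to require semantic counterparts
of the well-formedness conditions. Our proof takes that route, and shows
that Proposition~\ref{prop:cover} is all that is needed from typing.

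The step of~\cite{CDG24} refuted by Example~\ref{ex:counter} is the lemma
of Section~8.1 according to which residuals preserve flow. For the empty
queue there is a cross-flow from $\pp::\qq!\ell$ to
$\qq::\pp!\ell'\cdot\pp?\ell$, and with \eqref{eq:P} it disappears once
$\qq$ has sent $\ell'$. The printed clause lets the outputs in the history
of $\qq$ be postponed past the input, but not those already in the queue.
The amended clause treats the two alike. We know of no earlier mention of
this problem.

Our tools are classical. The order of a chart is Lamport's happened-before
relation~\cite{Lam78}. Charts are FIFO message sequence charts in which
messages may be unread or initially present, and Lemma~\ref{lem:lin} is a
version of the familiar correspondence between such charts, their local
projections and their linearisations; see for instance~\cite{AEY03}. The
maps $\Phi$ and $\Psi$ are those of the representation of a domain by its
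primes, due to Nielsen, Plotkin and Winskel~\cite{NPW81}.

The results closest to Proposition~\ref{prop:cover} are the soundness
proofs for projection by Majumdar, Mukund, Stutz and Zufferey~\cite{MMSZ21}
and by Li, Stutz, Wies and Zufferey~\cite{LSWZ23}. They rest on the same
idea, that in any execution all participants agree on some run of the
global type. Their global types do not separate outputs from inputs, and
their projections are more liberal about choices. In the present setting it
is enough to fix the chart and descend in the type.

Finally, Propositions~\ref{prop:type} and~\ref{prop:cover} describe the
t-events without reference to $\GG$, so all the types of a network have the
same PES. This is stated without proof in~\cite[Section~9]{CDG24}, and
proved for synchronous sessions in~\cite{CG24}. Since projection and
boundedness are used only to obtain Proposition~\ref{prop:cover}, the
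isomorphism extends to any more permissive typing of these networks and
types for which paths are $\omega$-well formed and that proposition holds.

\end{document}
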